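\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Dividing the Information Pie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Signals about a state are private private if they are mutually independent. The information that such signals carry about any event adds up to at most the entropy of that event. We prove a converse for any number of agents and states. Signals with bounded likelihood ratios can be made exactly independent, with no change in any agent's information, whenever they use a small enough share of the entropy of every event. The required share depends only on the likelihood-ratio bound. For unrestricted signals, we show that approximate privacy can be turned into exact privacy at a cost that is likewise free of dimension. We give applications to information design and to reduced-form mechanism design.
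\end{abstract}

\section{Introduction}

Informing one person about the world usually tells her something about what others have been told. \citet*{HST} ask how much information can be distributed when this is forbidden, and call mutually independent signals about a common state \emph{private private}. They give an explicit answer for two agents and two states. In this paper we study arbitrarily many of both.

As a motivating example, consider a platform that knows a social network on $n$ users, whose links are formed independently. Each user has a yes-or-no question about her own links, and would like an answer that is correct with probability $2/3$ in every state. Any two users share a potential link, so answering them separately will generally produce correlated answers. The platform can protect privacy by serving a single user. Can it serve a constant fraction of them, whatever their questions and however large $n$ is?

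In general, each agent asks for a distribution of posterior beliefs, and we want to know whether independent signals can induce all of these distributions. He, Sandomirskiy, and Tamuz find one obstacle, which they liken to dividing a pie: the mutual informations between the signals and the state sum to at most the entropy of the state. The same is true of every event, so there is one pie for each yes-or-no question about the state. We show that, up to a constant, these pies are the only obstacle.

\paragraph{Main Results.}
The \emph{redundancy} of a profile of belief distributions is the largest share of any pie that it uses:
\[
R=\max_{A}\ \frac{\sum_i I(\one_A;s_i)}{H(\one_A)} .
\]
Here $A$ ranges over sets of states. Feasibility requires $R\le1$. Theorem~\ref{thm:main} says that if posteriors stay within a factor $\Lambda$ of the prior, then $R\le\eps(\Lambda)$ is sufficient. The constant does not depend on the number of agents, the number of states, the prior, or the number of signal values. The resulting signals are exactly independent and induce exactly the requested beliefs.

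The bound on posteriors cannot be dropped: very precise signals face a second obstacle, which the pies do not detect (Proposition~\ref{prop:example}). Theorem~\ref{thm:approx} covers arbitrary signals. It starts from a correlated structure with bounded redundancy, in which no coalition's signals are too much more likely than they would be under independence. It shows that exact privacy can be achieved by moving all beliefs toward the prior by a constant factor.

These results determine the feasible set up to constants. They do not locate its exact frontier, and the constants that our proofs deliver are very small.

\paragraph{Applications.}
A designer who cannot satisfy all requests may serve each with some probability. For bounded signals, the best probability compatible with privacy is of order $\min\{1,1/R\}$. In the network example $R\le2$, so the platform can indeed serve a constant fraction of its users. We also obtain an approximate version of the theorem of \citet{Border} for public decisions with any number of agents and outcomes. It has one inequality for each set of outcomes.

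\paragraph{More Related Literature.}
For a binary state, feasibility is studied by \citet{GKRS}, \citet{ABST}, and \citet{YY}. For general state spaces, \citet{HST} identify the optimal structures with partitions of uniqueness, and leave the description of these partitions open. They also propose approximate privacy as a research direction. In the language of reduced forms, \citet{GK} describe the feasible set by its support function, \citet{LM} solve symmetric voting between two alternatives, and \citet{CDW} approximate the feasible set additively by sampling. \citet{GNR} show that exact feasibility is computationally hard already with two outcomes. Inequalities like those defining $R$ are related to Brascamp--Lieb inequalities and hypercontractivity \citep{CCE,BG}.

The closest mathematical results are comparison theorems in probability. Strengthening \citet{Tal}, \citet{vH} shows that a subgaussian vector is dominated in convex order by a constant multiple of a Gaussian vector. \citet{Zhao} extends this to log-concave vectors, and \citet{BM26} derive a version for random signs. Related decomposition theorems are proved by \citet{BL} for Bernoulli processes and by \citet{BM22} for empirical processes. All of these lose a constant factor, which in our setting corresponds to shrinking beliefs toward the prior. To leave beliefs unchanged we need that factor to tend to one, uniformly over all signal distributions. This is our main technical result (Proposition~\ref{prop:key}).

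We borrow two methods. Lemmas~\ref{lem:flow} and~\ref{lem:estimates} adapt the interpolation and the Cauchy observations in the proof of the Bernoulli theorem by \citet{LZ}. Lemma~\ref{lem:cover} adapts the coupling theorem of \citet{Li} and its proof, which builds on \citet{Friedgut}. We prove the versions that we need.

\section{Model}

The state $\omega$ lies in a finite set $\Omega$, $|\Omega|\ge2$, and has a full-support prior $p$. An information structure $(\omega,s_1,\ldots,s_n)$ is \emph{private private} if $s_1,\ldots,s_n$ are mutually independent. We write $p(s)\in\Delta(\Omega)$ for the posterior induced by a signal $s$. Entropy $H$, mutual information $I$, and relative entropy $D$ use natural logarithms.

A \emph{profile} $\mu=(\mu_1,\ldots,\mu_n)$ consists of distributions on $\Delta(\Omega)$, each with mean $p$. It is \emph{feasible} if $p(s_i)\sim\mu_i$ for all $i$ in some private private structure. It is \emph{$\Lambda$-bounded} if every belief $q$ in the support of every $\mu_i$ satisfies
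\[
p(\omega)/\Lambda\le q(\omega)\le\Lambda\, p(\omega)\qquad\text{for all }\omega .
\]
This holds whenever the likelihood ratio of each signal between any two states is at most $\Lambda$. For instance, the answers in the network example are $2$-bounded.

Let $\eta(x)=-x\log x-(1-x)\log(1-x)$. If $p(s_i)\sim\mu_i$, the information that $s_i$ carries about an event $A\subseteq\Omega$ is
\[
I_i(A)=I(\one_A;s_i)=\eta(p(A))-\int\eta(q(A))\,\dd\mu_i(q).
\]

\begin{definition}
The \emph{redundancy} of a profile $\mu$ is
\[
R(\mu)=\max_{\emptyset\ne A\subsetneq\Omega}\ \frac{\sum_iI_i(A)}{\eta(p(A))}.
\]
\end{definition}

Redundancy is computed from the individual belief distributions, with no reference to a joint distribution of signals. If $k$ agents learn the state and the others learn nothing, then $R=k$.

For $c\in[0,1]$, the \emph{shrunk} profile $\mu^c$ replaces each belief $q$ with $p+c(q-p)$. It results from secretly replacing each signal, with probability $1-c$, by an independent draw from the same marginal distribution.

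\section{Feasibility and the Information Pie}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\Lambda\ge1$ there is an $\eps(\Lambda)\in(0,1]$ such that, for every number of agents, every finite state space, every prior, and every $\Lambda$-bounded profile $\mu$,
\[
R(\mu)\le\eps(\Lambda)\quad\Longrightarrow\quad\mu\text{ is feasible}\quad\Longrightarrow\quad R(\mu)\le1 .
\]
\end{theorem}

The second implication is known. Proposition 4 of \citet{HST} states that $\sum_iI(\omega;s_i)\le H(\omega)$ for independent signals, and it applies with $\one_A$ in place of $\omega$. The first implication is proved in the Appendix.

The ideas are as follows. By separation, it suffices to consider a designer with an additive payoff $\sum_ih_i(s_i,\omega)$. We compare what she gains from the requested profile with $V$, her largest gain from a private private structure. We introduce a fictitious observer who learns about the state through increasingly precise observations of these payoffs. The observer's estimation errors and the information he acquires, weighted by the noise level and summed over all levels, are at most a constant times $V$. Because redundancy is low, this information tells him little about the signals that the agents have requested.

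We then split the designer's gain according to the size of the payoff differences involved. Within one band of sizes, an exchange argument shows that private signals can match almost all of the gain that the observer cannot predict. Larger losses occur at the boundaries between bands. Taking the bands to be very wide makes these losses negligible.

Theorem~\ref{thm:main} reduces many states to two. Suppose that for each event $A$ separately, some private private structure induces the requested beliefs about $A$. Then $R\le1$. Hence a single private private structure serves all the requests, about all events at once, each with probability $\eps(\Lambda)$; see Corollary~\ref{cor:price} below.

Both halves of the boundedness assumption are needed. Suppose that two agents each ask to learn a fair coin with probability $t>0$, and to learn nothing otherwise. Then $q\le2p$ and $R=2t$. This is infeasible, since independent signals would sometimes make the agents certain of opposite states. The upper bound is needed for a less obvious reason.

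\begin{proposition}\label{prop:example}
For every $n\ge3$ there is a profile $\mu$ of $n$ agents with $R(\mu)\le2$ such that $\mu^c$ is infeasible for all $c>2/n$.
\end{proposition}

By convexity $R(\mu^c)\le cR(\mu)$. So $\mu^{3/n}$ is infeasible, although its redundancy is at most $6/n$ and its beliefs satisfy $q\ge(1-3/n)p$.

\section{Feasibility and Approximate Privacy}

In the example behind Proposition~\ref{prop:example}, every two signals satisfy an algebraic relation that independent signals would rarely satisfy. Yet the relation gives the agents almost no common information about any event. The next definition limits such coincidences, together with redundancy.

\begin{definition}\label{def:approx}
For $K\ge1$, an information structure is \emph{$K$-private} if its belief profile has redundancy at most $K$ and, for every set $F$ of agents and all measurable sets $B_i$,
\begin{equation}\label{eq:spread}
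\bP[s_i\in B_i\text{ for all }i\in F]\le K^{|F|}\prod_{i\in F}\bP[s_i\in B_i].
\end{equation}
\end{definition}

The $1$-private structures are exactly the private private ones. For $K>1$ the requirement is mild, as the permitted departure from independence grows exponentially with the coalition. For example, \eqref{eq:spread} holds if learning all the other signals never raises the probability of an event concerning $s_i$ by more than a factor $K$.

\begin{theorem}\label{thm:approx}
There is a universal constant $c_0>0$ such that, if $\mu$ is the belief profile of a $K$-private structure, then $\mu^{c_0/K}$ is feasible.
\end{theorem}

No bound on the signals is assumed. Neither condition in Definition~\ref{def:approx} suffices alone. For redundancy, this is Proposition~\ref{prop:example}. For \eqref{eq:spread}, let $n$ agents all observe a fair coin. Then \eqref{eq:spread} holds with $K=2$, but $R(\mu^c)\ge nc^2/(2\log2)$ by Pinsker's inequality, so $\mu^c$ is feasible only for $c=O(1/\sqrt n)$.

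The proof first uses \eqref{eq:spread} to build independent signals, each of which equals the original one with probability at least $1/(2K)$. When they differ from the original signals, they may be misleading. We make this misleading part bounded, and cancel it with a second private private structure obtained as in Theorem~\ref{thm:main}.

\section{Application to Informing Many Receivers}

Suppose a designer serves each receiver's request with probability $t$, and otherwise sends her a blank message. This yields the profile $(t\mu_i+(1-t)\delta_p)_i$, where $\delta_p$ is the point mass at the prior. Each receiver then obtains exactly the fraction $t$ of the value of the information she requested, in every decision problem. Shrinking offers no such guarantee, since weakened beliefs may never change her action.

Let $t^*(\mu)$ be the supremum of the $t\in[0,1]$ for which this profile is feasible. The profile has redundancy $tR(\mu)$ and is $\Lambda$-bounded if $\mu$ is. Theorem~\ref{thm:main} therefore determines the cost of privacy up to a constant.

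\begin{corollary}\label{cor:price}
Every $\Lambda$-bounded profile satisfies
\[
\min\{1,\eps(\Lambda)/R(\mu)\}\le t^*(\mu)\le\min\{1,1/R(\mu)\}.
\]
\end{corollary}

Redundancy is often easy to bound.

\begin{corollary}\label{cor:overlap}
Let $\omega=(\omega_1,\ldots,\omega_d)$ have independent components. Suppose that receiver $i$ requests a $\Lambda$-bounded signal whose distribution depends only on the components in a set $E_i$, and that each component lies in at most $k$ of these sets. Then $t^*\ge\eps(\Lambda)/k$.
\end{corollary}

Indeed, by data processing, the chain rule, and independence,
\[
I_i(A)\le I(\one_A;\omega_{E_i})\le\sum_{e\in E_i}I(\one_A;\omega_e\mid\omega_1,\ldots,\omega_{e-1}).
\]
Summing over $i$, as in Shearer's inequality, gives $R\le k$. In the network example the components are links and $k=2$. So each user can be served with probability $\eps(2)/2$.

\section{Application to Reduced-Form Public Decisions}

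Let agents have independent types $t_i\in T_i$, and let $\Omega$ be a set of public outcomes. A social choice rule $C\colon\prod_iT_i\to\Delta(\Omega)$ has reduced forms $C_i(t_i)=\E[C(t)\mid t_i]$. We ask which maps arise in this way.

\begin{corollary}
Let $C_i\colon T_i\to\Delta(\Omega)$ have a common full-support mean $p$ and satisfy $p/\Lambda\le C_i\le\Lambda p$. Consider the inequalities
\[
\sum_i\Big(\eta(p(A))-\E\,\eta\big(C_i(t_i)(A)\big)\Big)\le\kappa\,\eta(p(A))\qquad\text{for all }A\subseteq\Omega .
\]
For $(C_1,\ldots,C_n)$ to be the reduced forms of a rule, these inequalities are necessary with $\kappa=1$ and sufficient with $\kappa=\eps(\Lambda)$.
\end{corollary}

This follows from the correspondence between rules and private private structures in \citet{HST}. Given a rule, the types are independent signals about the outcome, with posteriors $C_i(t_i)$. Conversely, take a private private structure in which $p(s_i)$ is distributed as $C_i(t_i)$. Let $C(t)$ be the distribution of $\omega$ conditional on $p(s_i)=C_i(t_i)$ for all $i$. By independence, its reduced forms are the $C_i$. The number of inequalities depends neither on the number of agents nor on their type spaces.

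\newpage
\appendix
\begin{center}\textbf{\LARGE Appendix}\end{center}

\section{Omitted Proofs}

It is enough to prove both theorems for signals with finitely many values. Indeed, partition $\Delta(\Omega)$ into finitely many small cells, and replace each signal with the cell containing its posterior. This preserves $\Lambda$-boundedness and \eqref{eq:spread}, does not increase redundancy, and moves each posterior by at most the diameter of its cell. The general case follows because the set of feasible profiles is closed under weak convergence \citep[Lemma 4]{HST}.

\subsection{Preliminary Lemmas}

Fix full-support distributions $\nu_i$ on finite sets $S_i$, and let $\nu=\nu_1\times\cdots\times\nu_n$. An \emph{array} $X$ consists of functions $X_i\colon S_i\times\Omega\to[0,\infty)$ with
\[
\sum_x\nu_i(x)X_i(x,\omega)=1\quad\text{for all }\omega,\qquad\sum_\omega p(\omega)X_i(x,\omega)=1\quad\text{for all }x.
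\]
It assigns to $(s_i,\omega)$ the distribution $\nu_i(x)p(\omega)X_i(x,\omega)$, so $X_i$ is the ratio of posterior to prior. Shrinking corresponds to $X^c=1+c(X-1)$. Let $\cC$ be the set of arrays induced by couplings of $\nu$ and $p$, that is, by private private structures. It is compact and convex, and it contains the constant array $1$.

We extend functions on $\Omega$ linearly to $\Delta(\Omega)$, and write $X_i(x,A)$ for the value at $p(\cdot\mid A)$. In expectations below, $x\sim\nu_i$ is independent of everything else. Define
\[
Q(X)=\max_{A\ne\emptyset}\ \frac{\sum_i\E\,(X_i(x,A)-1)^2}{\log(e/p(A))},\qquad\varphi(y)=y\log y-y+1 .
\]

\begin{lemma}\label{lem:pie}
Let $X$ be an array with redundancy $R$.
\begin{enumerate}
\item[(a)] For $A\neq\emptyset$, $\sum_i\E\,\varphi(X_i(x,A))\le R\log(e/p(A))$. If $X\le\Lambda$, then $Q(X)\le2\Lambda R$.
\item[(b)] There is a universal $C_0$ such that every signal $\theta$ satisfies
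\[
\sum_i\E\,\big(X_i(x,p(\theta))-1\big)^2\le C_0\,Q(X)\,I(\omega;\theta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $I_i(A)\ge p(A)\,\E\,\varphi(X_i(x,A))$ and $\eta(y)\le y\log(e/y)$. Moreover, $\varphi(y)\ge(y-1)^2/(2\Lambda)$ on $[0,\Lambda]$, since $\varphi''(y)=1/y$.

(b) View $v(\omega)=(X_i(\cdot,\omega)-1)_i$ as a mean-zero vector in $\bigoplus_iL^2(\nu_i)$. If $Q=0$ then $v=0$, so assume $Q>0$. Let $Y=\langle u,v(\omega)\rangle$ for a unit vector $u$. The definition of $Q$, applied to $A=\{Y\ge t\}$ with $t>0$, gives $\bP[Y\ge t]\le e^{1-t^2/Q}$. The same holds for $-Y$. A mean-zero variable with these tails satisfies $\E e^{\lambda Y}\le e^{C_0Q\lambda^2/4}$ for a universal $C_0$ \citep[Proposition 2.5.2]{Ver}. For any $r\in\Delta(\Omega)$, the variational formula for relative entropy then gives
\[
\lambda\langle u,v(r)\rangle\le D(r\|p)+C_0Q\lambda^2/4 .
\]
Optimizing over $\lambda$ and $u$ yields $\|v(r)\|_2^2\le C_0Q\,D(r\|p)$. Take $r=p(\theta)$ and average.
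\end{proof}

We also use the following standard bound. If $O$ and $\theta$ are independent given $\omega$, then for any distribution $P_\theta$ depending only on $\theta$,
\begin{equation}\label{eq:reference}
I(\omega;O\mid\theta)\le\E\,D\big(\mathrm{Law}(O\mid\omega)\,\|\,P_\theta\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Both theorems rest on the following result.

\begin{proposition}\label{prop:key}
For all $\Lambda\ge1$ and $c\in(0,1)$ there is an $\eps_0(\Lambda,c)>0$ such that every array with $X\le\Lambda$ and $Q(X)\le\eps_0(\Lambda,c)$ satisfies $X^c\in\cC$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Lambda\ge2$. Let $X$ be the array of $\mu$, and put $c=1-1/\Lambda$ and $Y=1+(X-1)/c$. Since $1/\Lambda\le X\le\Lambda$, the array $Y$ takes values in $[0,\Lambda+1]$. By Lemma~\ref{lem:pie}(a), $Q(Y)\le4Q(X)\le8\Lambda R(\mu)$. If $8\Lambda R(\mu)\le\eps_0(\Lambda+1,c)$, then $X=Y^c\in\cC$.
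\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Fix functions $h_i\colon S_i\times\Omega\to\R$, and let
\[
\Gamma(X)=\sum_i\sum_{x,\omega}\nu_i(x)p(\omega)\big(X_i(x,\omega)-1\big)h_i(x,\omega),\qquad V=\max_{Y\in\cC}\Gamma(Y)\ge0 .
\]
By the separating hyperplane theorem, it suffices to show that $c\,\Gamma(X)\le V$ for every choice of the $h_i$. Subtracting constants, assume that each $h_i$ has mean zero under $\nu_i\times p$. Write $h(s,\omega)=\sum_ih_i(s_i,\omega)$. Then $V$ is the value of a finite transportation problem. By linear programming duality there is a $\rho\colon\Omega\to\R$ with
\begin{equation}\label{eq:dual}
V=\E\,\rho(\omega)+\E\max_{u\in\Omega}\big(h(s,u)-\rho(u)\big),\qquad s\sim\nu .
\end{equation}

Fix an integer $M\ge2$ and a random vector $Z\in\R^M$. A \emph{menu} for agent $i$ is a list $x=(x_1,\ldots,x_M)$ of independent draws from $\nu_i$. Its payoff vector is $T_i=(h_i(x_j,\omega))_{j\le M}$. An \emph{observation} of agent $i$ at scale $\sigma$ consists of a menu and the vector $T_i+\sigma Z$, taken modulo constant vectors. All menus and all copies of $Z$ are independent of each other and of $\omega$. Put $\sigma_k=2^k$ for $k\in\mathbb Z$, and $\|y\|=\max y-\min y$ for $y\in\R^M$.

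Call $\psi\colon\R^M\to\R$ \emph{admissible} if it is convex, $\psi(y)-\max y$ is bounded, and
\begin{equation}\label{eq:lip}
\psi(y')-\psi(y)\le\max(y'-y)\qquad\text{for all }y,y'.
\end{equation}
By \eqref{eq:lip}, $\psi$ is nondecreasing, and adding a constant to all coordinates of $y$ adds that constant to $\psi$. For $0<a<b$ define
\begin{equation}\label{eq:G}
G(T,Z)=(b-a)\max Z-\psi(T+bZ)+\psi(T+aZ),
\end{equation}
which is nonnegative by \eqref{eq:lip}.

The first lemma divides $V$ among agents and scales.

\begin{lemma}\label{lem:flow}
Let $\cK\subseteq\mathbb Z$ be a residue class modulo $N\geq1$. For $k\in\cK$, let $O_k$ consist of one observation of each agent at scale $\sigma_k$. There are admissible functions $\psi_{ik}$, determined by $O_k$, $O_{k+N}$, and a further menu $x$ for agent $i$, such that
\[
\sum_{k\in\cK}\sum_i\E\,G_{ik}(T_i,Z)\le V .
\]
Here $T_i$ is the payoff vector of $x$, and $G_{ik}$ is \eqref{eq:G} with $\psi=\psi_{ik}$, $a=\sigma_k$, and $b=\sigma_{k+N}$.
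\end{lemma}

\begin{proof}
Draw a menu $x^i$ and a copy $Z^i$ of $Z$ for each agent. For vectors $y^i\in\R^M$ and scales $\tau_i\ge0$ set
\begin{align*}
\Psi(y^1,\ldots,y^n)&=\min_{u\in\Delta(\Omega)}\Big[\rho(u)+\sum_i\max_j\big(y^i_j-h_i(x^i_j,u)\big)\Big],\\
\Phi(\tau_1,\ldots,\tau_n)&=\rho(\omega)+\sum_i\tau_i\max Z^i-\Psi\big((T_i+\tau_iZ^i)_i\big).
\end{align*}
Taking $u=\omega$ shows that $\Phi\ge0$. Next, replace each $\max_j$ by the term at the first maximizer $j_i$ of $Z^i$, and put $s_i=x^i_{j_i}$. This gives
\[
\Phi\le\rho(\omega)-h(s,\omega)+\max_u\big(h(s,u)-\rho(u)\big).
\]
Since $s\sim\nu$ is independent of $\omega$, \eqref{eq:dual} yields $0\le\E\Phi\le V$ for all $\tau$.

The expression minimized in $\Psi$ is jointly convex in $(y,u)$. It follows that
\[
\psi(y)=\Psi(y,y^{-i})-\Psi(0,y^{-i})
\]
is admissible as a function of agent $i$'s vector. It depends only on the menus and on the other vectors modulo constants. Raising $\tau_i$ from $a$ to $b$ increases $\Phi$ by $G(T_i,Z^i)$.

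Now raise the scales from $\sigma_k$ to $\sigma_{k+N}$ one agent at a time. Let $\psi_{ik}$ be the function above, computed from the menu $x$, from $O_{k+N}$ for the agents before $i$, and from $O_k$ for those after $i$. These data have the same joint distribution with $\omega$ as the data in agent $i$'s step. So that step increases $\E\Phi$ by $\E\,G_{ik}(T_i,Z)\geq0$. Over any finite range of $k$, the increases sum to at most $V$.
\end{proof}

The second lemma constructs the observer. For independent $x,x'\sim\nu_i$, write $t_i=h_i(x,\omega)-h_i(x',\omega)$.

\begin{lemma}\label{lem:estimates}
There are signals $(\theta_k)_{k\in\mathbb Z}$, with $\theta_k$ determining $\theta_{k+1}$, and functions $\zeta_{ik}\colon S_i^2\to\R$ determined by $\theta_k$, such that the quantities
\[
L_k=\sum_i\E\log\Big(1+\frac{(t_i-\zeta_{ik}(x,x'))^2}{\sigma_k^2}\Big),\qquad\iota_k=I(\omega;\theta_k)
\]
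satisfy $\sum_k\sigma_k\iota_k\le\sum_k\sigma_kL_k\le16\pi V$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flow} with $M=2$, $N=1$, and $Z=(\xi,0)$, where $\xi$ is standard Cauchy. An observation is then $(x,x',t_i+\sigma\xi)$. Let $\theta_k=(O_m)_{m\ge k}$.

The function $f(y)=\psi_{ik}(y,0)$ is convex, and its right derivative $f'$ increases from $0$ to $1$. Let $\zeta=\zeta_{ik}(x,x')$ be the smallest point at which $f'\ge1/2$. We have
\[
G_{ik}(T_i,Z)=\int_{\sigma_k}^{2\sigma_k}\big(\max\{\xi,0\}-\xi f'(t_i+\sigma\xi)\big)\,\dd\sigma .
\]
The integrand is nonnegative, and is at least $|\xi|/2$ when $t_i+\sigma\xi$ lies strictly between $t_i$ and $\zeta$. So the expectation of $G_{ik}$ over $\xi$ is at least
\[
\frac{\sigma_k}2\int_0^{|t_i-\zeta|/(2\sigma_k)}\frac{z\,\dd z}{\pi(1+z^2)}
=\frac{\sigma_k}{4\pi}\log\Big(1+\frac{(t_i-\zeta)^2}{4\sigma_k^2}\Big)
\ge\frac{\sigma_k}{16\pi}\log\Big(1+\frac{(t_i-\zeta)^2}{\sigma_k^2}\Big).
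\]
Hence $\sum_k\sigma_kL_k\le16\pi V$.

The relative entropy between the laws of $t+\sigma\xi$ and $\zeta+\sigma\xi$ equals $\log(1+(t-\zeta)^2/(4\sigma^2))$ \citep{CN}. Apply \eqref{eq:reference} to $O_{k-1}$ and $\theta_k$, with the reference distribution in which $\zeta_{ik}(x,x')$ replaces $t_i$. This gives $\iota_{k-1}-\iota_k\le L_k$. The same formula with $\zeta=0$ gives $\iota_k=O(4^{-k})$ as $k\to\infty$. Thus $\iota_k\le\sum_{m>k}L_m$, and the claim follows from $\sum_{k<m}\sigma_k=\sigma_m$.
\end{proof}

From now on $M$ is arbitrary, and $Z$ has independent coordinates with density $(1+|z|)^{-3}$. Let $G^j(T)$ be the expectation of $G(T,Z)$ given that the $j$th coordinate of $Z$ is the largest. Then $G^j\ge0$, and $\frac1M\sum_jG^j(T)$ is the expectation of $G(T,Z)$ over $Z$. The third lemma is the exchange argument.

\begin{lemma}\label{lem:exchange}
For admissible $\psi$, vectors $T,T'\in\R^M$ with difference $d=T-T'$, and indices $j,l$,
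\[
d_j-d_l\le G^l(T)+G^j(T')+2Ma+2M^2\|d\|^2/b .
\]
\end{lemma}

\begin{proof}
Let $Z^j$ have the law of $Z$ given that coordinate $j$ is the largest, and likewise $Z^l$. By \eqref{eq:lip},
\begin{align*}
\psi(T'+bZ^j)-\psi(T+aZ^l)&\le\max(bZ^j-d)-a\min Z^l,\\
\psi(T+bZ^l)-\psi(T'+aZ^j)&\le\max(bZ^l+d)-a\min Z^j .
\end{align*}
The first maximum exceeds $b\max Z^j-d_j$ by at most $\|d\|$. It does so only when the two largest coordinates of $Z^j$ are within $\|d\|/b$ of each other. By symmetry, and since the density is at most one, this has probability at most $M^2\|d\|/b$. The same applies to the second maximum and $b\max Z^l+d_l$. Adding the two inequalities and taking expectations,
\[
G^l(T)+G^j(T')\ge d_j-d_l-2a\,\E\|Z\|-2M^2\|d\|^2/b .
\]
Finally, $\E\|Z\|\le M\,\E|Z_1|=M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose $\delta\in(0,1)$ with $c(1+\delta)(1+5\delta)\le1-\delta$. Then choose $M\ge4\Lambda/\delta$ so large that
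\begin{equation}\label{eq:M}
\beta=2\exp\big(-M\delta^2/(2\Lambda^2)\big)\quad\text{satisfies}\quad96\pi\Lambda M^2\beta\le\delta .
\end{equation}
Write $Q=Q(X)$. Below, $C$ denotes constants that depend only on $\Lambda$, $\delta$, and $M$. The band width $N$ will be chosen last.

\medskip\noindent\emph{Step 1: the observer.}
For a menu $x$, define $g_{ik}=(0,\zeta_{ik}(x_2,x_1),\ldots,\zeta_{ik}(x_M,x_1))$. Modulo constants, $T_i-g_{ik}$ has first coordinate zero, and each other coordinate is distributed as $t_i-\zeta_{ik}(x,x')$. Therefore
\begin{equation}\label{eq:error}
\sum_i\E\min\big\{1,\|T_i-g_{ik}\|^2/\sigma_k^2\big\}\le CL_k .
\end{equation}
By Lemma~\ref{lem:estimates}, some residue class $\cK$ modulo $N$ has $\sum_{k\in\cK}\sigma_k(L_k+\iota_k)\le32\pi V/N$. Apply Lemma~\ref{lem:flow} to this class, with the present $M$ and $Z$. Denote the new observations by $\tilde O_k$; they are independent of the $\theta_k$ given $\omega$. From now on $\psi_{ik}$ and $G_{ik}$ refer to this application. For $k\in\cK$ let
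\[
\tilde\theta_k=\big(\theta_k,(\tilde O_m)_{m\in\cK,\,m\ge k}\big),\qquad J_k=I(\omega;\tilde\theta_k).
\]
The logarithms of the densities of $Z_1+t$ and $Z_1$ differ by at most $\lambda=3\log(1+|t|)$. Their relative entropy is thus at most $\min\{\lambda,(e^\lambda-1)^2\}\le C\log(1+t^2)$. Since $\theta_k$ determines $\zeta_{im}$ for $m\ge k$, we can apply \eqref{eq:reference} with $g_{im}$ in place of $T_i$ in the reference distribution. This gives $J_k\le\iota_k+C\sum_{m\in\cK,\,m\ge k}L_m$, and so
\begin{equation}\label{eq:sparse}
\sum_{k\in\cK}\sigma_k(L_k+J_k)\le CV/N .
\end{equation}

\noindent\emph{Step 2: the truncated gain.}
Draw a further menu $x$ for agent $i$. Dropping the index $i$, put
\[
\bar X=\frac1M\sum_jX(x_j,\omega),\qquad w_j=\frac{X(x_j,\omega)+1+\delta-\bar X}{M(1+\delta)} .
\]
Let $w^0=(1/M,\ldots,1/M)$. The weights $w_j$ sum to one, and $\sum_j|w_j-w^0_j|\le\Lambda$. Call the menu \emph{good for $\omega$} if $|\bar X-1|\le\delta$. In that case
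\begin{equation}\label{eq:good}
0\le w_j\le\big(X(x_j,\omega)+2\delta\big)/M .
\end{equation}

Given a signal $\theta$, draw $\omega'$ from $p(\theta)$, independently of $(\omega,x)$ given $\theta$. Primes denote quantities computed from $\omega'$ and the same menu. Let $d=T-T'$, and note that $|\langle w-w',d\rangle|\le\Lambda\|d\|$. Define
\[
\gamma(\tau,\theta)=\frac12\sum_i\E\big[\langle w-w',d\rangle\,\one\{\|d\|\le\tau\}\big],\qquad\gamma_k=\gamma(2\sigma_k,\tilde\theta_k).
\]
Clearly $\gamma_k\to0$ as $k\to-\infty$. As $k\to\infty$, the truncation eventually has no effect. Also $J_k\to0$ by \eqref{eq:sparse}, so the law of $(\omega,\omega')$ tends to $p\times p$. Since $\E[w\mid x]=w^0$,
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\gamma_k=\sum_i\E\langle w-w^0,T\rangle=\frac{1-1/M}{1+\delta}\,\Gamma(X).
\end{equation}
The last equality is the formula for the expectation of a sample covariance, applied conditionally on $\omega$. We will bound the increments of $\gamma_k$. Redundancy enters only through $B=\max_j|X(x_j,p(\theta))-1|$, for which Lemma~\ref{lem:pie}(b) gives
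\begin{equation}\label{eq:bias}
\sum_i\E B^2\le CQ\,I(\omega;\theta).
\end{equation}

\noindent\emph{Step 3: changing the observer's signal.}
Suppose that $\theta$ determines $\theta_k$. Let
\[
v=(T-g_k)\,\one\{\|T-g_k\|\le\sigma_k\}.
\]
If both $\|T-g_k\|$ and $\|T'-g_k\|$ are at most $\sigma_k$, then $d\,\one\{\|d\|\le2\sigma_k\}=v-v'$. Otherwise, both sides still have $\|\cdot\|$ at most $2\sigma_k$. Since $(\omega',\theta,x)$ has the same law as $(\omega,\theta,x)$, \eqref{eq:error} shows that $\gamma(2\sigma_k,\theta)$ is within $C\sigma_kL_k$ of
\[
\frac12\sum_i\E\langle w-w',v-v'\rangle=\sum_i\E\langle w-w^0,v\rangle-\sum_i\E\big\langle\E[w\mid\theta,x]-w^0,v\big\rangle .
\]
The first sum on the right does not depend on $\theta$. In the second, the inner product is bounded in absolute value by $B\|v\|\le\sigma_kB^2+\|v\|^2/\sigma_k$. So that sum is at most $C\sigma_k(L_k+Q\,I(\omega;\theta))$ in absolute value, by \eqref{eq:error} and \eqref{eq:bias}. We use this at scale $\sigma_{k+N}$, for $\theta=\tilde\theta_{k+N}$ and for $\theta=\tilde\theta_k$. As $J_{k+N}\le J_k$,
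\begin{equation}\label{eq:change}
\gamma_{k+N}-\gamma(2\sigma_{k+N},\tilde\theta_k)\le C\sigma_{k+N}(L_{k+N}+QJ_k).
\end{equation}

\noindent\emph{Step 4: one band.}
Fix $k\in\cK$, and let $a=\sigma_k$, $b=\sigma_{k+N}$, and $\theta=\tilde\theta_k$. We bound
\[
\gamma(2b,\theta)-\gamma_k=\frac12\sum_i\E\big[\langle w-w',d\rangle\,\one\{2a<\|d\|\le2b\}\big]
\]
by splitting each expectation into three events.

(i) \emph{$B>\delta$.} By Markov's inequality and \eqref{eq:bias}, the contribution is at most $\Lambda b\sum_i\bP[B>\delta]\le CbQJ_k$.

(ii) \emph{$B\le\delta$, and the menu is good for both $\omega$ and $\omega'$.} Here $w$ and $w'$ are probability vectors. Averaging Lemma~\ref{lem:exchange} over $j\sim w$ and $l\sim w'$ gives
\begin{equation}\label{eq:averaged}
\langle w-w',d\rangle\le\sum_lw'_lG_{ik}^l(T)+\sum_jw_jG_{ik}^j(T')+Ca+C\|d\|^2/b .
\end{equation}
Given $(\theta,x)$, the function $\psi_{ik}$ and the number $B$ are fixed, and $\omega,\omega'$ are independent and identically distributed. When $B\le\delta$, \eqref{eq:good} gives
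\[
\E\big[w'_l\,\one\{\text{good for }\omega'\}\mid\theta,x\big]\le(1+3\delta)/M .
\]
As $G^l_{ik}\ge0$, each of the two sums in \eqref{eq:averaged} has expectation at most $(1+3\delta)\E\,G_{ik}(T,Z)$ on the event in question. For the remaining terms, use $\|d\|\le\|T-g_m\|+\|T'-g_m\|$ and \eqref{eq:error} with $m=k$ and $m=k+N$:
\[
\sum_i\bP[\|d\|>2a]\le CL_k,\qquad\sum_i\E\big[\|d\|^2\one\{\|d\|\le2b\}\big]\le Cb^2L_{k+N}.
\]
So the contribution is at most $(1+3\delta)\sum_i\E\,G_{ik}(T_i,Z)+C(aL_k+bL_{k+N})$.

(iii) \emph{$B\le\delta$, and the menu is not good for one of the two states.} By symmetry the contribution is at most
\[
\Lambda\sum_i\sum_{j<l}\E\big[|d_j-d_l|\,\one\{2a<|d_j-d_l|\le2b\}\,\one\{\text{not good for }\omega\}\big].
\]
Condition on $\omega,\omega',x_j,x_l$. If the menu is not good, the sum of the other $M-2$ values $X(\cdot,\omega)\in[0,\Lambda]$ deviates from its mean by more than $M\delta-2\Lambda\ge M\delta/2$. By Hoeffding's inequality this has probability at most $\beta$. Also, $d_j-d_l$ is distributed as $t_i-t_i'$, and $\theta$ determines $\zeta_{im}$ for $m\ge k$. Hence
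\[
\sum_i\bP[|d_j-d_l|>2\sigma_m]\le2\sum_i\bP[|t_i-\zeta_{im}|>\sigma_m]\le3L_m .
\]
Splitting $(2a,2b]$ into the intervals $(2\sigma_m,4\sigma_m]$, we find that the contribution is at most $6\Lambda M^2\beta\sum_{m=k}^{k+N-1}\sigma_mL_m$. The sum of these bounds over $k\in\cK$ is at most $\delta V$, by Lemma~\ref{lem:estimates} and \eqref{eq:M}.

\medskip\noindent\emph{Step 5: summing over bands.}
Add \eqref{eq:change} and the three bounds of Step 4, and sum over $k\in\cK$. By \eqref{eq:limit}, Lemma~\ref{lem:flow}, and \eqref{eq:sparse},
\[
\frac{1-1/M}{1+\delta}\,\Gamma(X)\le(1+4\delta)V+\frac{C(1+2^NQ)}N\,V .
\]
The constant $C$ does not depend on $N$. Take an integer $N\ge2C/\delta$ and set $\eps_0=2^{-N}$. If $Q\le\eps_0$, the right side is at most $(1+5\delta)V$. Since $1/M\le\delta$, the choice of $\delta$ gives $c\,\Gamma(X)\le V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

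Let $s=(s_1,\ldots,s_n)$ have marginals $\nu_i$ and satisfy \eqref{eq:spread}. Let $U$ be a random set, independent of $(\omega,s)$, that includes each agent independently with probability $1/K$. Say that $(y,z)$ \emph{covers} $(s,U)$ if $s_i\in\{y_i,z_i\}$ for all $i\in U$.

\begin{lemma}[after \citealp{Li}]\label{lem:cover}
There is a coupling of $(s,U)$ with $y\sim\nu$ and $z\sim\nu$ in which $(y,z)$ covers $(s,U)$.
\end{lemma}

\begin{proof}
The pairs of laws of $y$ and $z$ attainable by covers form a compact convex set. Suppose that it does not contain $(\nu,\nu)$. Then there are functions $f_0,g_0$ and $\alpha>0$ with
\[
\E_\nu f_0+\E_\nu g_0=\E\,m(s,U)+3\alpha,
\]
where $m(s,U)$ is the maximum of $f_0(y)+g_0(z)$ over covers.

Take $\ell$ independent copies of the system. The resulting system of $n\ell$ signals still satisfies \eqref{eq:spread}, and we keep the same notation for it. Let $f$ be the indicator that the average of $f_0$ over the copies exceeds $\E_\nu f_0-\alpha$, and define $g$ likewise. Let $W$ be the event that the average of $m$ is below $\E m+\alpha$. As $\ell\to\infty$, all of $\E_\nu f$, $\E_\nu g$, and $\bP[W]$ tend to one. On $W$, every cover has $f(y)g(z)=0$.

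Consider the signed product measure on pairs $(y,z)$ whose $i$th factor is $\nu_i\times\nu_i$ for $i\notin U$, and
\[
\nu_i\times\nu_i-(\delta_{s_i}-\nu_i)\times(\delta_{s_i}-\nu_i)=\delta_{s_i}\times\nu_i+\nu_i\times\delta_{s_i}-\delta_{s_i}\times\delta_{s_i}
\]
for $i\in U$. It is supported on covers. Integrating $f(y)g(z)$ against it, we obtain on $W$
\[
0=\sum_{F\subseteq U}(-1)^{|F|}f_F(s)g_F(s),
\]
where $f_F(s)$ is the integral of $f$ against $\prod_{i\in F}(\delta_{s_i}-\nu_i)\prod_{i\notin F}\nu_i$. The functions $f_F$ are the orthogonal Hoeffding components of $f$ in $L^2(\nu)$: each depends only on $(s_i)_{i\in F}$, they sum to $f$, and $f_\emptyset=\E_\nu f$. By \eqref{eq:spread} and the Cauchy--Schwarz inequality,
\[
\bP[W]\,\E_\nu f\,\E_\nu g\le\sum_{F\ne\emptyset}K^{-|F|}\,\E|f_F(s)g_F(s)|\le\sum_{F\ne\emptyset}\E_\nu|f_Fg_F|\le\sqrt{\mathrm{Var}_\nu f\cdot\mathrm{Var}_\nu g}.
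\]
The left side tends to one and the right side to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $X$ be the array of the $K$-private structure, and let $c=1/(4K)$. Draw $(y,z)$ as in Lemma~\ref{lem:cover}, independently of $\omega$ given $(s,U)$. Let $s'$ equal $y$ or $z$ according to a fair coin. Then $s'\sim\nu$, and its array $X'\in\cC$ satisfies $X'\ge2cX$.

We modify the signals $s'_i$ one at a time. Mark agent $i$ with probability
\[
cX_i(s'_i,\omega)/X'_i(s'_i,\omega)\le1/2 .
\]
If she is unmarked, redraw $s'_i$ from its conditional distribution given $s'_{-i}$ and given that she is unmarked. This changes neither the law of $s'$ nor that of $(s'_{-i},\omega)$. Conditional on $\omega$, she is marked and has signal $x$ with probability $c\nu_i(x)X_i(x,\omega)$, and she is unmarked with probability $1-c$. The distribution from which we redraw is at most $2\nu_i$, because $s'_i$ is independent of $s'_{-i}$ and marking always has probability at most $1/2$. After treating all agents, we have an array
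\[
X''=cX+(1-c)Y\in\cC,\qquad\text{where $Y$ is an array with }0\le Y\le2 .
\]

Next we bound $Q(Y)$. Evaluate all arrays at a point $(x,A)$. We have $|Y-1|\le1$ and $|Y-1|\le\frac43(|X''-1|+c|X-1|)$. Also $\min\{1,(y-1)^2\}\le4\varphi(y)$ for $y\geq0$, and $\varphi(X^c)\le c\varphi(X)$ by convexity. Hence
\[
(Y-1)^2\le\tfrac{32}9\big(\min\{1,(X''-1)^2\}+\min\{1,(X^c-1)^2\}\big)\le15\big(\varphi(X'')+c\,\varphi(X)\big).
\]
The redundancies of $X''$ and $X$ are at most $1$ and $K$. So Lemma~\ref{lem:pie}(a) gives $Q(Y)\le15(1+cK)\le19$.

Choose a universal $\alpha\in(0,1/2]$ with $76\alpha^2\le\eps_0(2,1/2)$. Proposition~\ref{prop:key}, applied to the array $1-2\alpha(Y-1)$, shows that $1-\alpha(Y-1)\in\cC$. Let $\lambda=\alpha/(1-c+\alpha)\ge\alpha/2$. By convexity, $\cC$ contains
\[
\lambda X''+(1-\lambda)\big(1-\alpha(Y-1)\big)=1+\lambda c(X-1).
\]
Since $\cC$ also contains $1$, the theorem holds with $c_0=\alpha/8$.
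\end{proof}

\subsection{Proof of Proposition~\ref{prop:example}}

\begin{proof}
Let $\mathbb F$ be a field of prime order $\ell\ge n^2$, and let $d$ be large. Agent $i$ observes $v_i=(u_i,(y_{ij})_{j\ne i})\in\mathbb F^d\times\mathbb F^{n-1}$. The state $\omega=(v_1,\ldots,v_n)$ is uniform subject to
\begin{equation}\label{eq:relation}
y_{ij}+y_{ji}=\langle u_i,u_j\rangle\qquad\text{for all }i<j .
\end{equation}
Each $v_i$ has the uniform distribution $\nu_i$. Let $\mu$ be the induced profile.

Suppose that $\mu^c$ is feasible, with $c>0$. Each belief in the support of $\mu_i^c$ corresponds to exactly one value of $v_i$, to which it assigns probability at least $c$. We thus obtain independent uniform signals $s_i$ with $\bP[s_i=v_i]\ge c$. If $s_i=v_i$ and $s_j=v_j$, then $(s_i,s_j)$ satisfies \eqref{eq:relation}, which has probability $1/\ell$. The number $m$ of agents with $s_i=v_i$ satisfies $m\le1+\binom m2$. Hence $cn\le1+\binom n2/\ell\le2$.

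It remains to show that $R(\mu)\le2$. Let $\chi$ be a nontrivial additive character of $\mathbb F$. The density of $p$ with respect to $\nu$ is
\[
\sum_{(t_{ij})}\ \prod_{i<j}\chi\big(t_{ij}(y_{ij}+y_{ji}-\langle u_i,u_j\rangle)\big),\qquad t_{ij}\in\mathbb F .
\]
Take a term with some $t_{ij}\ne0$, and fix the signals of all agents other than $i$ and $j$. The term is then $\chi(-t_{ij}\langle u_i,u_j\rangle)$ times a function of $v_i$ and a function of $v_j$, both of modulus one. By Parseval's identity, this kernel has operator norm $\ell^{-d/2}$ on $L^2$. Consequently, for all functions $f_i$,
\begin{equation}\label{eq:mixing}
\Big|\E\prod_if_i(v_i)-\prod_i\E f_i(v_i)\Big|\le\alpha\prod_i\|f_i\|_2,\qquad\alpha=\ell^{\,n^2-d/2}.
\end{equation}
Choose $d$ so that $2^n\alpha\le1/2$. Suppose $f_i\ge0$ and $\|f_i\|_2=1$, and let $z$ be the largest of their variances. Write each $f_i$ as its mean plus a centered part, and expand $\E\prod_if_i(v_i)$. The product of the means is at most $\sqrt{1-z}\le1-z/2$. Terms with one centered factor vanish. By \eqref{eq:mixing}, each remaining term is at most $\alpha z$. Thus $\E\prod_if_i(v_i)\le1$.

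Given a nonempty event $A$, let $r_i$ be the law of $v_i$ conditional on $A$, and take $f_i=\sqrt{r_i/\nu_i}$. By Jensen's inequality,
\[
\frac12\sum_iD(r_i\|\nu_i)=\E\Big[\log\prod_if_i(v_i)\,\Big|\,A\Big]\le\log\E\Big[\prod_if_i(v_i)\,\Big|\,A\Big]\le\log\frac1{p(A)} .
\]
Averaging this over $A$ and its complement, with weights $p(A)$ and $1-p(A)$, gives $\sum_iI_i(A)\le2\eta(p(A))$.
\end{proof}

\end{document}
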